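\documentclass[12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}

\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Df}[1]{\widehat{\mathrm{Diff}}(#1^{n},0)}
\newcommand{\Xf}[1]{\hat{\mathcal X}(#1^{n},0)}
\newcommand{\Ds}{\mathrm{Diff}_{\infty}(\R^{n},0)}
\newcommand{\Xs}{{\mathcal X}_{\infty}(\R^{n},0)}

\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]

\begin{document}

\title[Embedding diffeomorphisms through linear equations]
{Embedding smooth and formal diffeomorphisms through linear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC-class. Primary: 34C20, 37F75; Secondary: 34C41}
\maketitle

\section*{Abstract}
In [Javier Rib\'on, Embedding smooth and formal diffeomorphisms through the
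Jordan-Chevalley decomposition, arXiv:1107.3601] Rib\'on used algebraic groups to
reprove Zhang's embedding theorem, to characterize the embeddable formal
diffeomorphisms and to settle a corrected form of Zhang's conjecture on weak
resonances. We give short elementary proofs of these theorems in their full generality.

A formal diffeomorphism with linear part $e^{B}$ lies in the flow of a vector field with
linear part $B$ as soon as it preserves one such vector field. Thus embeddability is a
linear problem. The two cases of Rib\'on's non-embeddability criterion turn out to be
the extreme cases of one inequality between degrees, and this inequality is sharp.

\section{Introduction}
The purpose of this paper is to decide, by linear algebra, when a formal or hyperbolic
local diffeomorphism is the time one map of a vector field.

Let $\K$ be $\R$ or $\C$. We write $\Xf{\K}$ for the space of formal vector fields
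vanishing at the origin, that is, of $n$-tuples of power series in
$\K[[z_{1},\ldots,z_{n}]]$ without constant term. The tuples with invertible linear part
form the group $\Df{\K}$ of formal diffeomorphisms. The corresponding sets of
$C^{\infty}$ germs are $\Xs$ and $\Ds$. A matrix is identified with the linear map, and
with the linear vector field, that it defines. We write $j^{k}F$ for the $k$-jet of $F$
and $F_{k}$ for its homogeneous part of degree $k$. A diffeomorphism is {\it hyperbolic}
if its linear part has no eigenvalue of modulus $1$.

An {\it embedding flow} of $\varphi$ is the flow of a vector field $X$ with
$\varphi=\exp(X)$. In that case $j^{1}X$ is a logarithm of $j^{1}\varphi$. We always fix
this logarithm in advance.

The formal problem goes back to Lewis \cite{Lewis} and Sternberg \cite{Sternberg}, who
gave sufficient conditions in terms of the logarithms of the eigenvalues. Over $\C$,
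embeddability was characterized through normal forms by Reich and Schwaiger \cite{RS} and
through the existence of roots by Praagman \cite{Praagman}. Smooth hyperbolic germs were
studied by Li, Llibre and Zhang \cite{LLZ}, Zhang \cite{Zhang} and Rib\'on \cite{Ribon}.
Theorems \ref{teo:formal}--\ref{teo:conj} below are the five theorems of \cite{Ribon},
with the same numbers. We prove all of them.

Our approach rests on two linear equations. The first one expresses $\exp(X)_{k}$ in terms
of $X_{k}$ once the lower terms of $X$ are known. The second one is
\begin{equation}
\label{equ:inv}
D\varphi\cdot Z=Z\circ\varphi .
\end{equation}
When it holds we say that $\varphi$ {\it preserves} the vector field $Z$.

Throughout the paper $B$ is an $n\times n$ matrix, $A=e^{B}$, and $B=S+N$ is the
decomposition of $B$ into commuting diagonalizable and nilpotent matrices. Both are real
if $B$ is. Choose a basis $e_{1},\ldots,e_{n}$ of $\C^{n}$ with $Se_{j}=\mu_{j}e_{j}$, and
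let $w_{1},\ldots,w_{n}$ be the associated coordinates. The {\it weight} of the monomial
$w_{1}^{a_{1}}\cdots w_{n}^{a_{n}}e_{j}$ is
$\delta=a_{1}\mu_{1}+\cdots+a_{n}\mu_{n}-\mu_{j}$. The monomial is called
\begin{itemize}
\item {\it strongly resonant} if $\delta=0$;
\item {\it weakly resonant} if $\delta\in 2\pi i\Z\setminus\{0\}$.
\end{itemize}
A map or a vector field has weight $\delta$, or is strongly or weakly resonant, when this
is true of every monomial that occurs in it. The word ``real'' always refers to the
original coordinates $z_{1},\ldots,z_{n}$.

\begin{teo}[\cite{Zhang}, \cite{Ribon}]
\label{teo:formal}
Assume that $B$ has no weakly resonant monomial of degree at least $2$. Then every
$\varphi\in\Df{\C}$ with $j^{1}\varphi=A$ equals $\exp(X)$ for exactly one $X\in\Xf{\C}$
with $j^{1}X=B$. If $\varphi$ and $B$ are real, so is $X$.
\end{teo}

\begin{teo}[\cite{LLZ}, \cite{Zhang}]
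\label{teo:smooth}
Assume that $B$ is real and has no weakly resonant monomial of degree at least $2$. Then
every hyperbolic $\varphi\in\Ds$ with $j^{1}\varphi=A$ equals $\exp(X)$ for some
$X\in\Xs$ with $j^{1}X=B$.
\end{teo}

Zhang puts $\varphi$ in normal form, proves that an embedding vector field must then be
resonant, and finds it degree by degree, inverting an integral operator on the resonant
terms. Rib\'on decomposes $\varphi$ in the algebraic groups of jets, linearizes its
semisimple part and takes the logarithm of its unipotent part. Uniqueness needs two
further linearizations. We keep only Zhang's integral operator. The hypothesis says
exactly that it is invertible on {\it all} homogeneous terms, so nothing has to be
normalized, and one recursion gives existence, uniqueness and reality. The recursion
itself is classical and we claim no priority for it. It appears in
\cite[section 2.2]{Zhang}, where the idea is traced to a proof of a theorem of Takens.

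The next two theorems allow weak resonances. The complex case of the second one is
essentially the result of \cite{RS}.

\begin{teo}[\cite{Ribon}]
\label{teo:real}
Let $X\in\Xf{\C}$. If $j^{1}X$ and $\exp(X)$ are real, then some $Y\in\Xf{\R}$ satisfies
$j^{1}Y=j^{1}X$ and $\exp(Y)=\exp(X)$.
\end{teo}

\begin{teo}[\cite{Ribon}]
\label{teo:char}
Let $B$ have entries in $\K$ and let $\varphi\in\Df{\K}$ satisfy $j^{1}\varphi=A$. The
following are equivalent:
\begin{itemize}
\item[(i)] $\varphi=\exp(X)$ for some $X\in\Xf{\K}$ with $j^{1}X=B$.
\item[(ii)] $\eta^{-1}\circ\varphi\circ\eta$ is strongly resonant for some
$\eta\in\Df{\K}$ with $j^{1}\eta=Id$.
\end{itemize}
\end{teo}

Zhang uses (\ref{equ:inv}) as a necessary condition, and warns that its solutions need not
generate embedding flows \cite[section 2.2]{Zhang}. Our main observation is that a
solution with the right linear part can always be corrected.

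\begin{pro}
\label{pro:inv}
Let $B$ have entries in $\K$ and let $\varphi\in\Df{\K}$ satisfy $j^{1}\varphi=A$. If
$\varphi$ preserves some $Z\in\Xf{\K}$ whose linear part is $B$ or $S$, then
$\varphi=\exp(X)$ for some $X\in\Xf{\K}$ with $j^{1}X=B$.
\end{pro}

The vector field is $X=Z+\log(\exp(-Z)\circ\varphi)$. For $Z=S$ this is Rib\'on's formula.
The point is that $Z$ does not have to be semisimple. Then Theorem \ref{teo:real} amounts
to taking real parts in (\ref{equ:inv}), and no Jordan-Chevalley decomposition of a
nonlinear object is ever needed.

Zhang conjectured that a hyperbolic diffeomorphism containing a weakly resonant monomial
is never embeddable. Rib\'on found counterexamples and proved the following corrected
statement.

\begin{teo}[\cite{Ribon}]
\label{teo:conj}
Assume that $[N,Y]=0$ whenever the vector field $Y$ is weakly resonant. Let $\varphi$ be a
smooth, real analytic or complex formal diffeomorphism with Taylor series
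$A+\varphi_{2}+\varphi_{3}+\cdots$. Assume that a weakly resonant monomial occurs in
$\varphi_{k}$, where $k\geq 2$, and that either
\begin{itemize}
\item[(a)] $j^{k-1}\varphi=A$, or
\item[(b)] $j^{k-1}\varphi$ is strongly resonant and $B$ has no weakly resonant monomial
of degree $d$ with $2\leq d<k$.
\end{itemize}
Then no smooth, analytic or formal vector field $X$ with $j^{1}X=B$ satisfies
$\varphi=\exp(X)$.
\end{teo}

The proof in \cite{Ribon} follows the weakly resonant monomial through the semisimple and
unipotent parts of $\varphi$, the logarithm of the latter and the semisimple part of $X$,
and it treats (a) and (b) separately. We just read one degree and one weight of
(\ref{equ:inv}). This gives more.

\begin{teo}
\label{teo:pq}
Let $p,q\geq 2$ and $2\leq k\leq p+q-2$. Let $\varphi=\exp(X)$, where $X\in\Xf{\C}$ and
$j^{1}X=B$. Assume that
\begin{itemize}
\item[(i)] $j^{k-1}\varphi$ is strongly resonant and $j^{p-1}\varphi=A$;
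\item[(ii)] $B$ has no weakly resonant monomial of degree $d$ with $2\leq d<q$;
\item[(iii)] $[N,Y]=0$ for every weakly resonant monomial $Y$ of degree $k$.
\end{itemize}
Then no weakly resonant monomial occurs in $\varphi_{k}$.
\end{teo}

Conditions (a) and (b) correspond to $(p,q)=(k,2)$ and $(p,q)=(2,k)$. The bound $p+q-2$
cannot be increased for any $p$ and $q$ (section \ref{subsec:example}).

The formal statements are proved from scratch. Theorem \ref{teo:smooth} also uses Borel's
theorem and the Sternberg-Chen theorem, exactly as in \cite{Zhang} and \cite{Ribon}.

\section{Formal vector fields}
This section collects standard facts about flows, weights and normal forms. We write
$H_{k}$ for the space of $n$-tuples of complex homogeneous polynomials of degree $k$, and
$O(k)$ for a tuple with no terms of degree less than $k$.

\subsection{Weights of monomials}
Given a matrix $C$, put $L_{C}Y=[C,Y]=DY\cdot Cz-CY$. This operator preserves each $H_{k}$,
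and
\begin{equation}
\label{equ:ad}
e^{tL_{C}}Y=e^{-tC}\circ Y\circ e^{tC},
\end{equation}
because the right-hand side defines a one-parameter group of operators with derivative
$L_{C}$ at $t=0$.

We set $L=L_{B}=L_{S}+L_{N}$. The operator $L_{S}$ multiplies each monomial by its weight.
By (\ref{equ:ad}) it commutes with $L_{N}$. Moreover $L_{N}$ is nilpotent on $H_{k}$, since
$e^{tL_{N}}$ is polynomial in $t$ there. Therefore:
\begin{itemize}
\item[(W1)] The elements of $H_{k}$ of weight $\delta$ form an $L$-invariant subspace. On
it $L=\delta+L_{N}$, and $\delta$ is the only eigenvalue of $L$.
\item[(W2)] A tuple $F$ is strongly resonant if and only if $L_{S}F=0$, if and only if $F$
commutes with $e^{tS}$ for all $t\in\R$. In particular $B$ and $A$ are strongly resonant.
\item[(W3)] If $g$ is strongly resonant and $Y$ has weight $\delta$, then $Y\circ g$ and
$Dg\cdot Y$ have weight $\delta$.
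\end{itemize}
To check (W3), give the variable $w_{l}$ the weight $\mu_{l}$. A tuple has weight $\delta$
precisely when, for every $l$, its $l$th component is weighted homogeneous of weight
$\mu_{l}+\delta$. Thus substituting $g$ does not change weights, and each term in the
$j$th component of $Dg\cdot Y$ has weight $(\mu_{j}-\mu_{l})+(\mu_{l}+\delta)$ for some $l$.

\subsection{Exponential operator}
The flow $\phi^{t}=\exp(tX)$, $t\in\R$, of $X\in\Xf{\K}$ is defined by
$\partial_{t}\phi^{t}=X\circ\phi^{t}$ and $\phi^{0}=Id$. In degree $k$ this is a linear
differential equation whose forcing term involves only $j^{k}X$ and $j^{k-1}\phi^{t}$.
So there is a unique solution, it is a one-parameter subgroup of $\Df{\K}$, and
$j^{k}\phi^{t}$ depends only on $j^{k}X$. By uniqueness, the Taylor series of the flow of a
smooth vector field is the flow of its Taylor series.

For a diffeomorphism $\eta$ put $\eta^{*}X=(D\eta)^{-1}\cdot(X\circ\eta)$. The chain rule
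gives
\begin{equation}
\label{equ:conj}
\exp(t\,\eta^{*}X)=\eta^{-1}\circ\exp(tX)\circ\eta .
\end{equation}
Hence $\eta$ preserves $X$ if and only if it commutes with the flow of $X$. In particular
$\exp(X)$ preserves $X$. If the flow of $Z$ preserves $W$, then $\exp(tZ)\circ\exp(tW)$
solves the differential equation of $Z+W$, and so
\begin{equation}
\label{equ:sum}
\exp(Z+W)=\exp(Z)\circ\exp(W).
\end{equation}

\begin{lem}
\label{lem:var}
Let $X\in\Xf{\C}$ with $j^{1}X=B$, and let $k\geq 2$. Then
\[ \exp(X)_{k}=\exp(j^{k-1}X)_{k}+A\circ(TX_{k}),
\qquad\text{where}\quad T=\int_{0}^{1}e^{tL}\,dt . \]
\end{lem}
\begin{proof}
The flows of $X$ and $j^{k-1}X$ have linear part $e^{tB}$, and their difference is
$u(t)+O(k+1)$ with $u(t)\in H_{k}$ and $u(0)=0$. Subtracting their differential equations
we get $u'=Bu+X_{k}\circ e^{tB}$ in degree $k$. By (\ref{equ:ad}) this reads
$(e^{-tB}u)'=e^{tL}X_{k}$. Integrate from $0$ to $1$.
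\end{proof}

\subsection{Normalization of vector fields}
The next lemma is the Poincar\'e-Dulac theorem. We need it only for the implication
(i)$\Rightarrow$(ii) of Theorem \ref{teo:char}.

\begin{lem}
\label{lem:pd}
Let $X\in\Xf{\K}$ with $j^{1}X=B$. Then $\eta^{*}X$ is strongly resonant for some
$\eta\in\Df{\K}$ with $j^{1}\eta=Id$.
\end{lem}
\begin{proof}
For $Y\in H_{k}$ and $k\geq 2$ we have $(Id+Y)^{*}X=X-LY+O(k+1)$. By (W1), $L$ is
invertible on the terms of nonzero weight, so we can choose $Y$ with $L_{S}(X_{k}-LY)=0$.
If $\K=\R$, the real part of $Y$ solves the same equation and we use it instead. Perform
these changes successively for $k=2,3,\ldots$. Each jet of their composition stabilizes,
and the limit is $\eta$.
\end{proof}

\section{Embedding flows}
We begin with the case where there are no weak resonances.

\begin{proof}[Proof of Theorem \ref{teo:formal}]
By (W1) the eigenvalues of $T$ on $H_{k}$ are the numbers $\int_{0}^{1}e^{t\delta}dt$,
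where $\delta$ runs over the weights of the monomials of degree $k$. Such an integral
vanishes only if $\delta\in 2\pi i\Z\setminus\{0\}$. So $T$ is invertible on $H_{k}$ for
all $k\geq 2$. By Lemma \ref{lem:var}, a vector field $X$ with $j^{1}X=B$ satisfies
$\exp(X)=\varphi$ if and only if
\[ X_{k}=T^{-1}\Bigl(A^{-1}\circ\bigl(\varphi_{k}-\exp(j^{k-1}X)_{k}\bigr)\Bigr)
\qquad\text{for all } k\geq 2. \]
This recursion has exactly one solution, which is real if $\varphi$ and $B$ are.
\end{proof}

We pass to smooth germs with two classical results. Borel's theorem states that every real
formal power series is the Taylor series of a $C^{\infty}$ function. The Sternberg-Chen
theorem (\cite{Chen}, see \cite[Theorem 6.6.5]{KH}) states that if two hyperbolic elements
$\varphi,\psi$ of $\Ds$ have the same Taylor series, then
$\varphi=\upsilon^{-1}\circ\psi\circ\upsilon$ for some $\upsilon\in\Ds$ whose Taylor series
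is $Id$.

\begin{proof}[Proof of Theorem \ref{teo:smooth}]
This step is Zhang's. By Theorem \ref{teo:formal} and Borel's theorem there is $X'\in\Xs$
with $j^{1}X'=B$ such that $\exp(X')$ and $\varphi$ have the same Taylor series. Take
$\upsilon$ as above for $\psi=\exp(X')$. Then $X=\upsilon^{*}X'$ satisfies $j^{1}X=B$ and
$\exp(X)=\varphi$.
\end{proof}

\begin{rem}
For any real $B$, the same argument embeds a hyperbolic $\varphi\in\Ds$ whenever its
Taylor series satisfies condition (i) of Theorem \ref{teo:char} with $\K=\R$. So that
theorem also characterizes the embeddable hyperbolic smooth germs.
\end{rem}

\subsection{Invariant vector fields}
All the weights of a nilpotent matrix are zero, so Theorem \ref{teo:formal} always applies
to it. This special case lets us handle an arbitrary $B$.

\begin{proof}[Proof of Proposition \ref{pro:inv}]
The matrix $M=B-j^{1}Z$ is $0$ or $N$. It is nilpotent and commutes with $j^{1}Z$, so
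$\psi=\exp(-Z)\circ\varphi$ has linear part $e^{M}$. By Theorem \ref{teo:formal} there is a
unique $W\in\Xf{\K}$ such that
\[ j^{1}W=M \qquad\text{and}\qquad \exp(W)=\psi . \]
The map $\exp(tZ)$ commutes with $\varphi$, hence with $\psi$, and its linear part
commutes with $M$. By (\ref{equ:conj}) the vector field $\exp(tZ)^{*}W$ has the same two
properties, so it equals $W$. Now (\ref{equ:sum}) gives
$\exp(Z+W)=\exp(Z)\circ\psi=\varphi$, and $j^{1}(Z+W)=B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:real}]
Put $\varphi=\exp(X)$ and $B=j^{1}X$. Equation (\ref{equ:inv}) is linear in $Z$, it has
real coefficients, and $X$ solves it. Taking the real part of each coefficient of $X$ we
get a real solution with linear part $B$. Apply Proposition \ref{pro:inv} with $\K=\R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:char}]
Assume (i) and take $\eta$ from Lemma \ref{lem:pd}. By (W2) every $e^{tS}$ preserves
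$\eta^{*}X$, so it commutes with $\exp(\eta^{*}X)=\eta^{-1}\circ\varphi\circ\eta$. This map
is then strongly resonant, again by (W2).

Assume (ii) and put $\tilde{\varphi}=\eta^{-1}\circ\varphi\circ\eta$. The equation
$L_{S}\tilde{\varphi}=0$ says that $\tilde{\varphi}$ preserves $S$. Proposition
\ref{pro:inv} gives $\tilde{X}\in\Xf{\K}$ with $j^{1}\tilde{X}=B$ and
$\exp(\tilde{X})=\tilde{\varphi}$. Take $X=(\eta^{-1})^{*}\tilde{X}$.
\end{proof}

\subsection{Weak resonances as obstructions}
The only property of $\exp(X)$ used in this subsection, apart from its linear part, is
that it preserves $X$.

\begin{proof}[Proof of Theorem \ref{teo:pq}]
Put $g=j^{k-1}\varphi$. Substituting $\varphi=g+\varphi_{k}+O(k+1)$ in
$D\varphi\cdot X=X\circ\varphi$ we get
\[ L\varphi_{k}=X\circ g-Dg\cdot X+O(k+1). \]
Fix $\delta\in 2\pi i\Z\setminus\{0\}$. Let $h$ and $Y$ be the parts of weight $\delta$ of
$\varphi_{k}$ and $X$ respectively. Since $g$ is strongly resonant, (W1) and (W3) give
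\[ Lh=Y\circ g-Dg\cdot Y+O(k+1). \]
The linear part $B$ of $X$ has weight $0$, so $Y=O(q)$ by (ii). Also $g=A+O(p)$ by (i).
Hence replacing $g$ with $A$ changes the right-hand side by $O(p+q-1)$. As $k<p+q-1$, the
terms of degree $k$ and (\ref{equ:ad}) yield
\[ Lh=Y_{k}\circ A-A\circ Y_{k}=A\circ\bigl(e^{L}Y_{k}-Y_{k}\bigr). \]
By (iii) and (W1), $L$ is multiplication by $\delta$ on the elements of $H_{k}$ of weight
$\delta$. Thus $\delta h=(e^{\delta}-1)\,A\circ Y_{k}=0$, and $h=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:conj}]
Suppose that such an $X$ exists, and pass to Taylor series. Theorem \ref{teo:pq} applies
with $(p,q)=(k,2)$ in case (a), because $A$ is strongly resonant, and with $(p,q)=(2,k)$ in
case (b). Its conclusion contradicts the assumption on $\varphi_{k}$.
\end{proof}

\subsection{Example}
\label{subsec:example}
We show that Theorem \ref{teo:pq} fails for $k=p+q-1$, whatever $p,q\geq 2$ are. We use
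the method of \cite[section 3.1]{Ribon}, which is to conjugate a strongly resonant flow by
the identity plus a weakly resonant term.

Let $n=3$ and let $B=S$ have eigenvalues $\mu_{1}=1$, $\mu_{2}=q+2\pi i$ and
$\mu_{3}=p\mu_{2}$. The nonlinear monomials whose weight has zero real part are
$w_{1}^{q}e_{2}$, of weight $-2\pi i$, and $w_{1}^{qm}w_{2}^{p-m}e_{3}$ for
$0\leq m\leq p$, of weight $-2\pi i m$. So (ii) holds, and (iii) holds because $N=0$. The
map $\eta=Id+w_{1}^{q}e_{2}$ commutes with $A$. For $X=\eta^{*}(B+w_{2}^{p}e_{3})$,
formulas (\ref{equ:conj}) and (\ref{equ:sum}) give
\[ \exp(X)=A\circ\bigl(w_{1},\;w_{2},\;w_{3}+(w_{2}+w_{1}^{q})^{p}\bigr). \]
This diffeomorphism satisfies (i) for $k=p+q-1$, and it contains the weakly resonant
monomial $w_{1}^{q}w_{2}^{p-1}e_{3}$ of degree $k$.

The real counterexample in \cite[section 3.2]{Ribon} lies on the same boundary, with
$p=q=4$ and $k=7$. The one in \cite[section 3.3]{Ribon} shows that (iii) cannot be dropped.

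\end{document}
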